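\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Cores of Minimally Nonideal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rows of least weight in a non-degenerate minimally nonideal (mni) matrix form an $n\times n$ matrix $A$, its \emph{core}, and $AB^T=J+kI$ for some $(0,1)$-matrix $B$ and positive integer $k$. Mayhew, Pivotto and Royle conjectured that the only mni matrix whose core is a non-degenerate projective plane is the incidence matrix of the Fano plane, and they proved this for the planes of orders two and three. We prove their conjecture for all finite projective planes. More generally, if $A$ has row sum $r\geq 3$, if $k$ takes its largest possible value $r-1$, and if the bipartite graph of $A$ has a $6$-cycle, then $A$ is the incidence matrix of the Fano plane or the adjacency matrix of the Petersen graph. We also show that every core has $k=O(n^{1/3})$, whereas the matrix equation alone permits $k\sim\sqrt{n}$. Both results come from a structure theorem that associates with every non-degenerate mni matrix a blocking pair of clutters on the rows of its core.
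\end{abstract}

\section{Introduction}

Our subject is the question of which square matrices can be completed, by adding heavier rows, to a minimally nonideal matrix. The candidates are the following.

\begin{definition}
An $n\times n$ $(0,1)$-matrix $A$, with $n>1$, is a (positive) \emph{Lehman matrix} if there are an $n\times n$ $(0,1)$-matrix $B$ and an integer $k\geq 1$ with $AB^T=J+kI$. Here $J$ has every entry equal to one.
\end{definition}

By a theorem of Bridges and Ryser \cite{BR69}, all rows and columns of $A$ have the same sum $r$, all rows and columns of $B$ have the same sum $s$, and $rs=n+k$. Following Mayhew, Pivotto and Royle \cite{MPR19}, we call the bipartite graph that joins row $i$ to column $v$ whenever $A_{iv}=1$ the \emph{Lehman graph} of $A$.

Examples with $k=1$ are plentiful \cite{CGT09,MPR19,Wan11}. The examples with $k>1$ listed in \cite{MPR19} are of two kinds. The incidence matrix of a projective plane of order $q$ is a Lehman matrix with $B=A$ and $k=q$. The adjacency matrix of a Moore graph of diameter two and valency $d$ is a Lehman matrix with $B=A+I$ and $k=d-1$. In both cases $k=r-1$, which is as large as $k$ can be.

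\subsection{Minimally Nonideal Clutters}

A \emph{clutter} $\cC$ on a finite set $V$ of \emph{points} is a family of pairwise incomparable subsets of $V$, its \emph{hyperedges}. We identify sets with their incidence vectors, and $\cC$ with the matrix having these vectors as rows. The clutter is \emph{ideal} if all vertices of
\[
Q(\cC)=\{x\in\mathbb{R}^V : x\geq 0,\ H\cdot x\geq 1\text{ for all }H\in\cC\}
\]
are integral. To \emph{delete} a point, we discard it along with the hyperedges through it. To \emph{contract} a point, we remove it from $V$ and from every hyperedge, and keep the minimal sets that result. A \emph{minor} is the outcome of a sequence of these operations, and a nonideal clutter whose proper minors are all ideal is \emph{minimally nonideal} (mni).

For each $t\geq2$, the sets $\{1,\ldots,t\},\{0,1\},\ldots,\{0,t\}$ form an mni clutter known as a \emph{degenerate projective plane}. We call all other mni clutters \emph{non-degenerate}. Lehman \cite{Leh90} proved that the smallest hyperedges of a non-degenerate mni clutter, which make up its \emph{core}, form a Lehman matrix. It is hard to show that a given Lehman matrix is \emph{not} a core, because every possible collection of larger hyperedges has to be ruled out. Any one nonideal minor might be destroyed by adding a further hyperedge.

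\subsection{Projective Planes as Cores}

The lines of the Fano plane form an mni clutter, and so do the odd circuits of $K_5$ (see \cite{Sey77,Cor01}). If each triangle of $K_5$ is labelled by the edge disjoint from it, then the core of the second clutter becomes the adjacency matrix of the Petersen graph.

Novick \cite{Nov90} proved that the lines of a plane of order greater than two, with no further hyperedges, never form an mni clutter. Mayhew, Pivotto and Royle \cite[Section~6]{MPR19} allowed further hyperedges and proved two theorems: an mni matrix with core $\mathrm{PG}(2,2)$ is square, and no mni matrix has core $\mathrm{PG}(2,3)$. The second had been stated without proof by L\"utolf and Margot \cite{LM98}. They conjectured in \cite{MPR19} that no plane of larger order is a core either (see also the open problems of Cornu\'ejols, Guenin and Tun\c{c}el \cite{CGT09}). Their proofs rely on complete lists of the blocking sets in the two smallest planes, and as far as we know no order $q\geq4$ has been settled since. In a related direction, Abdi and Guenin \cite{AG19} proved that the Fano plane and the odd circuits of $K_5$ are the only \emph{binary} mni clutters with a hyperedge of size three.

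We prove the conjecture for every finite projective plane, Desarguesian or not. In fact very little of the geometry is needed. Theorem~\ref{main} shows that a core with $k=r-1\geq2$ whose Lehman graph contains even one $6$-cycle comes from the Fano plane or the Petersen graph. This also excludes the Hoffman--Singleton graph and any Moore graph of valency $57$.

Our second result applies to all cores. Since $k+1\leq\min\{r,s\}$, a Lehman matrix satisfies $k^2+k+1\leq n$, with equality for projective planes, and we know of no stronger bound for cores in the literature. Theorem~\ref{bound} shows that a core has $k<50n^{1/3}$ once $n$ is large, and that $k=O(\log^2 n)$ when $r$ and $s$ are within a constant factor of each other. So large planes miss being cores by a wide margin.

Instead of looking for nonideal minors, we examine the faces of $Q(\cC)$ through its fractional vertex. These show that every red--blue colouring of the rows of the core contains a monochromatic set of a very restricted form, whatever the larger hyperedges may be. To exclude a core it is then enough to exhibit one colouring without such a set.

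Section~\ref{prelims} fixes notation and states the results we quote. Section~\ref{secants} proves the colouring theorem, and illustrates it on cubic Lehman graphs containing a long ladder. Section~\ref{planes} applies it to a colouring built from a triangle, and Section~\ref{general} to a random colouring. Section~\ref{open} lists some questions that remain.

\section{Preliminaries}
\label{prelims}

The \emph{blocker} $b(\cC)$ is the clutter of minimal sets that meet every hyperedge of $\cC$. We have $b(b(\cC))=\cC$ \cite{EF70}, and the integral vertices of $Q(\cC)$ are exactly the hyperedges of $b(\cC)$ (see \cite[Chapter~1]{Cor01}). The only deep result we need is the following, due to Lehman \cite{Leh90} and incorporating \cite{BR69}. Proofs can also be found in \cite{Sey90} and \cite[Chapter~4]{Cor01}.

\begin{theorem}[Lehman]
\label{lehman}
Let $\cC$ be a non-degenerate mni clutter on $n$ points. Then $b(\cC)$ is also a non-degenerate mni clutter. The cores $A$ of $\cC$ and $B$ of $b(\cC)$ are $n\times n$ matrices, whose rows can be ordered so that
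\[
AB^T=B^TA=J+kI
\]
for an integer $k\geq1$. All row and column sums of $A$ equal some $r$, all those of $B$ equal some $s$, and $rs=n+k$. The only non-integral vertex of $Q(\cC)$ is $\frac1r\one$. \qed
\end{theorem}

From now on $\cC$ is a non-degenerate mni clutter on $V$, and $A$, $B$, $n$, $r$, $s$, $k$ are as in Theorem~\ref{lehman}. Replacing $\cC$ by $b(\cC)$ exchanges $A$ with $B$ and $r$ with $s$, and leaves $k$ unchanged.

Let $N$ be the common index set of the rows of $A$ and $B$. For $i\in N$ we write $A_i,B_i\subseteq V$ for the rows, and for $v\in V$ we write $A^v,B^v\subseteq N$ for the columns. (In the language of \cite{MPR19}, $B_i$ and $B^v$ are the \emph{mates} of the vertices $i$ and $v$ of the Lehman graph.) Standard basis vectors are denoted $e_i$ and $e_v$. The two matrix equations say that
\begin{equation}
\label{meet}
|A_i\cap B_j|=\begin{cases}k+1,& i=j,\\ 1,& i\neq j,\end{cases}
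\qquad\qquad
|A^v\cap B^w|=\begin{cases}k+1,& v=w,\\ 1,& v\neq w.\end{cases}
\end{equation}
In particular,
\begin{equation}
\label{krange}
1\leq k\leq\min\{r,s\}-1\qquad\text{and}\qquad k\equiv-n\pmod r .
\end{equation}
Thus $k$ is determined by $n$ and $r$, and $k=r-1$ if and only if $n\equiv1\pmod r$. As $J+kI$ is non-singular, $B$ is determined by $A$.

\section{Secant sets}
\label{secants}

Call a hyperedge of $\cC$ or of $b(\cC)$ \emph{large} if it is not in the core of that clutter. The \emph{secant sets} of a set $P\subseteq V$ are
\[
\sigma_A(P)=\{i\in N:|A_i\cap P|\geq2\},\qquad
\sigma_B(P)=\{i\in N:|B_i\cap P|\geq2\}.
\]

\begin{definition}
Let $\cX$ be the clutter on $N$ formed by the minimal sets among the columns $A^v$ and the sets $\sigma_A(D)$ with $D\in b(\cC)$ large. Let $\cY$ be formed in the same way from the columns $B^v$ and the sets $\sigma_B(H)$ with $H\in\cC$ large.
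\end{definition}

Passing from $\cC$ to its blocker exchanges $\cX$ and $\cY$. Although we know little about the large hyperedges in general, those that contribute to $\cX$ and $\cY$ turn out to be very regular.

\begin{theorem}
\label{colouring}
For every non-degenerate mni clutter $\cC$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $R\subseteq N$, either $R$ contains a member of $\cX$ or $N-R$ contains a member of $\cY$, but not both.
\item If $X\in\cX$ is not a column of $A$, then there are $D\in b(\cC)$ and positive integers $t$, $u$ with $tu=k$ such that
\[
AD=\one+tX,\qquad B^TX=\one+uD,\qquad |D|=s+t,\qquad |X|=r+u.
\]
\item If $Y\in\cY$ is not a column of $B$, then there are $H\in\cC$ and positive integers $t$, $u$ with $tu=k$ such that
\[
BH=\one+tY,\qquad A^TY=\one+uH,\qquad |H|=r+t,\qquad |Y|=s+u.
\]
\end{enumerate}
\end{theorem}

Part (i) says, in the form used by Edmonds and Fulkerson \cite{EF70}, that $\cX$ and $\cY$ are blockers of each other. As an example, take the odd circuits of $K_5$, with $N$ identified with the edge set as in the introduction. Then $\cX$ consists of the triangles and the stars with four edges, while $\cY$ consists of the $5$-cycles and the complements of the copies of $K_{2,3}$. The stars and the $5$-cycles have $t=2$ and $u=1$.

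\subsection{Proof of the Colouring Theorem}

For large hyperedges $D\in b(\cC)$ and $H\in\cC$, define vectors in $\mathbb{R}^N$ by
\[
\alpha_D=\frac{AD-\one}{|D|-s},\qquad \beta_H=\frac{BH-\one}{|H|-r}.
\]
They are non-negative, with supports $\sigma_A(D)$ and $\sigma_B(H)$. An \emph{$\alpha$-vector} is either some $\alpha_D$ or a column of $A$, and a \emph{$\beta$-vector} is either some $\beta_H$ or a column of $B$. So $\cX$ and $\cY$ consist of the minimal supports of $\alpha$-vectors and $\beta$-vectors respectively. If $|D|=s+t$, then $B^TAD=(s+t)\one+kD$ and $\one\cdot AD=r(s+t)$, which give
\begin{equation}
\label{alpha}
B^T\alpha_D=\one+\frac ktD,\qquad \one\cdot\alpha_D=r+\frac kt .
\end{equation}

\begin{lemma}
\label{vectors}
Let $\alpha$ be an $\alpha$-vector and $\beta$ a $\beta$-vector. Then all entries of $\alpha$ and $\beta$ lie in $[0,1]$, and $\alpha\cdot\beta\geq1$.
\end{lemma}

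\begin{proof}
Let $D\in b(\cC)$ have size $s+t>s$. By \eqref{alpha}, we have $\alpha_D\cdot B^v\geq1$ for all $v$, with equality when $v\notin D$. Given $i\in N$, the sets $B_i$ and $D$ are distinct hyperedges of a clutter, so there is a point $v\in B_i-D$. Then $i\in B^v$, and the $i$th entry of $\alpha_D$ is at most $\alpha_D\cdot B^v=1$. By symmetry, each $\beta_H$ has entries in $[0,1]$ and satisfies $A^v\cdot\beta_H\geq1$ for all $v$.

We have $A^v\cdot B^w\geq1$ by \eqref{meet}. Finally, if $H\in\cC$ has size $r+t'>r$, then \eqref{alpha} gives
\[
\alpha_D\cdot\beta_H=\frac{H\cdot B^T\alpha_D-\one\cdot\alpha_D}{t'}
=1+\frac{k}{tt'}\bigl(|H\cap D|-1\bigr)\geq1. \qedhere
\]
\end{proof}

The next lemma is where we use the uniqueness of the fractional vertex.

\begin{lemma}
\label{face}
If $R\subseteq N$ contains the support of no $\alpha$-vector, then $N-R$ contains the support of a $\beta$-vector.
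\end{lemma}

\begin{proof}
This is clear if $R$ is empty, so assume it is not. Consider the face
\[
F=\{x\in Q(\cC): A_i\cdot x=1\text{ for all }i\in N-R\}
\]
of $Q(\cC)$. It contains $x^*=\frac1r\one$, and by \eqref{meet} it contains $B_j$ for every $j\in R$. As no column of $A$ is contained in $R$, every point lies in some $A_i$ with $i\notin R$, and so $F$ is bounded. A large $D\in b(\cC)$ does not lie in $F$, since that would mean $\sigma_A(D)\subseteq R$. By Theorem~\ref{lehman}, each vertex of $F$ is therefore either a row of $B$ or $x^*$. Since $\one\cdot x^*=s-k/r$, it follows that $\one\cdot x\leq s$ throughout $F$.

Let $z\in F$ be the average of the vectors $B_j$ with $j\in R$. For every $\varepsilon>0$, the vector $z+\varepsilon(z-x^*)$ satisfies the equations defining $F$ and has coordinate sum $s+\varepsilon k/r$. Hence it is not in $Q(\cC)$. One of the finitely many inequalities defining $Q(\cC)$ is thus violated for arbitrarily small $\varepsilon$. This inequality must be tight at $z$ and strict at $x^*$. Being tight at $z$, it is tight at $B_j$ for every $j\in R$.

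If the inequality is $x_v\geq0$, then $v\notin B_j$ for all $j\in R$, so $B^v\subseteq N-R$. Otherwise it is $H\cdot x\geq1$ for some $H\in\cC$. Strictness at $x^*$ says that $H$ is large, and tightness at the vectors $B_j$ says that $\sigma_B(H)\subseteq N-R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colouring}]
At least one of the alternatives in (i) holds by Lemma~\ref{face}, and they cannot both hold by Lemma~\ref{vectors}.

For (ii), write $X=\sigma_A(D)$, where $D\in b(\cC)$ has size $s+t>s$, and let $i\in X$. By minimality, $X-\{i\}$ contains the support of no $\alpha$-vector. Lemma~\ref{face} supplies a $\beta$-vector $\beta$ that vanishes on $X-\{i\}$, and then Lemma~\ref{vectors} gives
\[
1\leq\alpha_D\cdot\beta=(\alpha_D)_i\,\beta_i\leq(\alpha_D)_i\leq1.
\]
Thus $\alpha_D$ is the incidence vector of $X$, which is the statement $AD=\one+tX$. With $u=k/t$, the equations \eqref{alpha} become $B^TX=\one+uD$ and $|X|=r+u$, and the latter shows that $u$ is an integer. Part (iii) is part (ii) applied to $b(\cC)$.
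\end{proof}

\subsection{Square Matrices and Ladders}

When there are no large hyperedges in $\cC$, the theorem takes a simple form.

\begin{corollary}
\label{square}
If $\cC$ is square, then every minimal family of rows of $B$ with union $V$ has at most $r+k$ members.
\end{corollary}

\begin{proof}
Here $\cY$ consists of the columns of $B$. By Theorem~\ref{colouring}(i), the index sets of the families in question are the members of $\cX$. These have size at most $r+k$ by part (ii).
\end{proof}

A second conjecture in \cite{MPR19} is that square cubic mni matrices have order at most $17$. We do not settle it, but Corollary~\ref{square} gives exactly this threshold for graphs containing a long ladder, such as those produced by repeating the ladder insertion of \cite{MPR19} along one segment. A \emph{$15$-rung ladder} is a subgraph with row vertices $b_1,\ldots,b_{15}$ and column vertices $w_1,\ldots,w_{15}$, in which $b_i$ is joined to $w_j$ when $|i-j|\leq1$.

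\begin{proposition}
If $\cC$ is square, with $r=3$ and $k=1$, and its Lehman graph contains a $15$-rung ladder, then $n\leq17$.
\end{proposition}

\begin{proof}
Let $b_0$ and $b_{16}$ be the third neighbours of $w_1$ and $w_{15}$, and abbreviate $B_{b_i}$ to $B_i$. By \eqref{meet},
\[
B_{j-1}+B_j+B_{j+1}=\one+e_{w_j}\qquad(1\leq j\leq15).
\]
Hence a point off the ladder lies in $B_i$ precisely for the $i$ in one residue class modulo $3$. The equations for $j=1,2$ give $w_1\in B_0$, and likewise $w_{15}\in B_{16}$. For $2\leq j\leq14$, the equations for $j-1$, $j$ and $j+1$ put $w_j$ in $B_{j-1}$ and $B_{j+1}$ but not $B_j$. It follows that $w_j\in B_i$ if and only if $|i-j|\equiv1\pmod3$.

These rules show that $B_0,B_4,B_8,B_{12},B_{16}$ have union $V$. Among these five sets, the points $w_{10}$, $w_{14}$, $w_2$, $w_6$ lie only in $B_0$, $B_4$, $B_{12}$, $B_{16}$ respectively. By Corollary~\ref{square}, the set $B_8$ must be contained in the union of the other four. It therefore has no point off the ladder, so $B_8\subseteq\{w_1,w_4,w_7,w_9,w_{12},w_{15}\}$. Thus $s\leq6$ and $n=3s-1\leq17$.
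\end{proof}

The bound is attained by the M\"obius ladder with $17$ rungs, whose matrix is one of the mni circulants of Cornu\'ejols and Novick \cite{CN94}.

\section{Projective planes and Moore graphs}
\label{planes}

We now turn to cores with $k=r-1$. By \eqref{krange}, this condition can be expressed without reference to the blocker.

\begin{theorem}
\label{main}
Let $\cC$ be an mni clutter on $n$ points whose smallest hyperedges have size $r\geq3$, where $n\equiv1\pmod r$. Suppose that the Lehman graph of its core contains a $6$-cycle, as it must if $n\leq r(r^2-2r+2)$. Then, up to permutations of rows and columns, the core is the incidence matrix of the Fano plane or the adjacency matrix of the Petersen graph.
\end{theorem}

We saw in the introduction that both outcomes occur. The first of the following corollaries is the conjecture of Mayhew, Pivotto and Royle.

\begin{corollary}
\label{pp}
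The only mni matrix whose core is a non-degenerate projective plane is the incidence matrix of the Fano plane.
\end{corollary}

\begin{corollary}
\label{moore}
Let $M$ be the adjacency matrix of a Moore graph of diameter two and valency $d>3$. Then neither $M$ nor $M+I$ is the core of an mni matrix.
\end{corollary}

The proof of Theorem~\ref{main} uses three lemmas. In all of them $\cC$ satisfies the hypotheses of the theorem, so it is non-degenerate and has $k=r-1\geq2$. We refer to the sets $A_i$ as \emph{lines}.

\begin{lemma}
\label{basic}
The lines have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A_i\subseteq B_i$ for all $i$, and distinct lines share at most one point.
\item If distinct lines $A_i$ and $A_j$ contain $v$, then $B_i\cap B_j=\{v\}$.
\item If distinct points $v$ and $w$ lie on $A_i$, then $B^v\cap B^w=\{i\}$.
\end{enumerate}
\end{lemma}

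\begin{proof}
All three follow from \eqref{meet}. We have $|A_i\cap B_i|=r=|A_i|$, and so $|A_i\cap A_j|\leq|A_i\cap B_j|=1$ for $i\neq j$. In (ii), $v\in B_i\cap B_j$ by (i), and any $w\in B_i\cap B_j$ has $|A^v\cap B^w|\geq2$, forcing $w=v$. In (iii), $i\in B^v\cap B^w$ by (i), and any $j\in B^v\cap B^w$ has $|A_i\cap B_j|\geq2$, forcing $j=i$.
\end{proof}

A $6$-cycle in the Lehman graph gives a triangle, with distinct \emph{corners} $x$, $y$, $z$ and distinct \emph{sides}
\[
A_a\supseteq\{y,z\},\qquad A_b\supseteq\{x,z\},\qquad A_c\supseteq\{x,y\}.
\]
By Lemma~\ref{basic}(i), each side contains exactly two corners, and no other line contains more than one. Let $R$ index the lines that contain exactly one corner. Then
\begin{equation}
\label{R}
R=A^x+A^y+A^z-2(e_a+e_b+e_c),\qquad |R|=3(r-2).
\end{equation}
This choice is suggested by \cite{MPR19}, where the points on exactly one side of a triangle form what is called its \emph{$0$-corner}. Our set $R$ is the dual configuration.

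\begin{lemma}
\label{noblue}
The set $R$ meets every member of $\cY$.
\end{lemma}

\begin{proof}
Suppose that $Y\in\cY$ is disjoint from $R$, so that
\[
Y\cap A^x\subseteq\{b,c\},\qquad Y\cap A^y\subseteq\{a,c\},\qquad Y\cap A^z\subseteq\{a,b\}.
\]
These intersections are non-empty by Lemma~\ref{vectors}. Hence $Y$ contains at least two of $a$, $b$, $c$, and we may assume that $b,c\in Y$. Then $|Y\cap A^x|=2$. As $k\geq2$, it follows from \eqref{meet} that $Y$ is not a column of $B$.

Take $H$, $t$ and $u$ from Theorem~\ref{colouring}(iii). The $x$-coordinate of $A^TY=\one+uH$ shows that $u=1$ and $x\in H$. Thus $t=k$ and $|H|=r+k=2k+1$. From $BH=\one+kY$, each of $B_b$ and $B_c$ contains $k+1$ points of $H$. They have only $x$ in common, by Lemma~\ref{basic}(ii), and so $H\subseteq B_b\cup B_c$. The same lemma gives $B_a\cap B_b=\{z\}$ and $B_a\cap B_c=\{y\}$, and therefore
\[
H\cap B_a\subseteq\{y,z\}.
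\]
In particular $|H\cap B_a|<k+1$, so $a\notin Y$. But now $|Y\cap A^y|=|Y\cap A^z|=1$, which means that $y,z\notin H$. Thus $H\in\cC$ is disjoint from $B_a\in b(\cC)$, a contradiction.
\end{proof}

\begin{lemma}
\label{concurrent}
We have $r=3$, and $R=A^w$ for some point $w$ that is not a corner.
\end{lemma}

\begin{proof}
By Lemma~\ref{noblue} and Theorem~\ref{colouring}(i), there is some $X\in\cX$ with $X\subseteq R$. For a point $v$ that is not a corner, \eqref{meet} and \eqref{R} give
\begin{equation}
\label{RB}
|R\cap B^v|=3-2\,|\{a,b,c\}\cap B^v|.
\end{equation}

We first show that $X=R$. Let $i\in R$, and assume without loss of generality that $x\in A_i$. The set $B_i$ contains $x$ and meets each side exactly once, so it contains neither $y$ nor $z$. Hence the point $v$ in which $B_i$ meets $A_a$ is not a corner. Both $i$ and $a$ belong to $B^v$, and so $R\cap B^v=\{i\}$ by \eqref{RB}. As $X$ meets $B^v$ by Lemma~\ref{vectors}, we have $i\in X$, as required.

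Suppose that $R$ is not a column of $A$, and take $D$, $t$ and $u$ from Theorem~\ref{colouring}(ii). Then $u=|R|-r=2r-6$ is even. Since $|D|>s\geq k+1\geq3$, some $v\in D$ is not a corner, and \eqref{RB} gives $1+u=|R\cap B^v|\leq3$. So $u=2$, $r=4$ and $k=3$, which contradicts $tu=k$.

Hence $R=A^w$ for some $w$, and comparing sizes gives $r=3$. The point $w$ is not a corner, because $R$ contains none of $a$, $b$, $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first justify the assertion about small $n$. The Lehman graph has no $4$-cycle by Lemma~\ref{basic}(i), whose proof used only $k=r-1$. If it has no $6$-cycle either, then there are $r+r(r-1)^2$ column vertices at distance one or three from a given row vertex. So $n\geq r(r^2-2r+2)$, and the inequality is strict because $r$ does not divide $n$.

Now suppose there is a $6$-cycle. By Lemma~\ref{concurrent} we have $r=3$ and $k=2$, so $n=3s-2$. Moreover the third line through each corner passes through $w$, so any two of $x$, $y$, $z$, $w$ lie on a line. By Lemma~\ref{basic}(iii), any two of the corresponding columns of $B$ share exactly one element. Therefore
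\[
3s-2=n\geq|B^x\cup B^y\cup B^z\cup B^w|\geq4s-6,
\]
and $s\in\{3,4\}$.

If $s=3$, then $n=7$ and $B=A$, so $AA^T=J+2I$ and the lines form the Fano plane. If $s=4$, then $n=10$ and $B-A$ is a permutation matrix. Reorder the rows of both matrices so that $B=A+I$. Then $A$ has zero diagonal, and $AA^T+A=J+2I$ shows that $A$ is symmetric. So $A$ is the adjacency matrix of a cubic graph on ten vertices, in which adjacent vertices have no common neighbour and non-adjacent vertices have exactly one. This is the Petersen graph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pp}]
A plane of order $q\geq2$ has $r=q+1$ and $n=qr+1$, and contains a triangle. If it is the core of an mni clutter $\cC$, then it is the Fano plane by Theorem~\ref{main}, and $B=A$. We finish as in \cite{MPR19}. Every hyperedge of $\cC$ meets all the rows of $B$, and a set meeting every line of the Fano plane contains a line. So the lines are the only hyperedges.
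\end{proof}

\begin{proof}[Proof of Corollary~\ref{moore}]
Here $n=d^2+1\leq d(d^2-2d+2)$, so Theorem~\ref{main} excludes $M$. If $M+I$ is the core of an mni clutter $\cC$, then $r=d+1$, and $k=d-1$ by \eqref{krange}. Since $(M+I)M=J+(d-1)I$, the mni clutter $b(\cC)$ has core $M$, which we have just excluded.
\end{proof}

\section{A bound for all cores}
\label{general}

In this section we drop all assumptions on $k$ and on the Lehman graph. By passing to the blocker if necessary, we may take $r\leq s$. We have not tried to optimise the constants.

\begin{theorem}
\label{bound}
Let $\cC$ be a non-degenerate mni clutter with $r\leq s$. Then
\[
k\leq576\,\frac sr\,(\log_2n)^2 .
\]
Moreover, there is an absolute constant $n_0$ such that $k<50n^{1/3}$ whenever $n\geq n_0$.
\end{theorem}

When $k$ is large, one of the factors $t$ and $u$ in Theorem~\ref{colouring} is large, and half of a member of $\cX$ or $\cY$ can be recovered from a small sample. There are then too few possibilities to account for a random colouring. The use of small samples to shorten a union bound is in the spirit of the container method \cite{BMS15,ST15}, although we need none of its theorems. Put
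\[
\rho=\sqrt{rs/k}\geq1,\qquad m=\lceil9\rho\rceil\leq10\rho .
\]

\begin{lemma}
\label{sample}
There is a family of at most $3n^m$ subsets of $N$, each of size at least $r/2$, such that every member of $\cX$ contains one of them. The same is true of $\cY$, with $s/2$ in place of $r/2$.
\end{lemma}

\begin{proof}
The argument will not use $r\leq s$, so by symmetry it suffices to treat $\cX$. For $L\subseteq N$, let $g(L)=\{v\in V:|B^v\cap L|\geq2\}$. Consider the columns of $A$, the sets $\sigma_A(P)$ with $P\subseteq V$ and $1\leq|P|\leq m$, and the sets $\sigma_A(g(L))$ with $L\subseteq N$ and $1\leq|L|\leq m$. Our family consists of those that have size at least $r/2$. It has at most $n+2n^m\leq3n^m$ members.

We need one estimate. Suppose that $m$ elements are drawn independently and uniformly from a set $S$, and that $T\subseteq S$ has size $h+1\geq2$. Split $T$ into two parts of size at least $h/2$. If fewer than two distinct elements of $T$ are drawn, then one of the parts is missed. So this event has probability at most $2\exp(-mh/(2|S|))$.

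Let $X\in\cX$. We may assume that $X$ is not a column of $A$, and take $D$, $t$ and $u$ from Theorem~\ref{colouring}(ii). By \eqref{krange}, $|D|\leq2s$ and $|X|\leq2r$. Since $(t/s)(u/r)=\rho^{-2}$, one of the following cases applies.

\medskip\noindent
{\bf Case 1}: $t/s\geq1/\rho$.

Let $P$ be the set of points obtained in $m$ draws from $D$. Then $\sigma_A(P)\subseteq\sigma_A(D)=X$. Each $i\in X$ has $|A_i\cap D|=t+1$, and so lies outside $\sigma_A(P)$ with probability at most $2\exp(-mt/(4s))\leq2e^{-9/4}<1/2$. Hence $|\sigma_A(P)|\geq|X|/2\geq r/2$ for some $P$.

\medskip\noindent
{\bf Case 2}: $u/r\geq1/\rho$.

Let $L$ be the set obtained in $m$ draws from $X$. Then $g(L)\subseteq g(X)=D$, so $\sigma_A(g(L))\subseteq X$. Each $v\in D$ has $|B^v\cap X|=u+1$, and so lies outside $g(L)$ with probability at most $2\exp(-mu/(4r))\leq2e^{-9/4}$. For $i\in X$, fix two points of $A_i\cap D$. If both are in $g(L)$ then $i\in\sigma_A(g(L))$, so $i$ lies outside this set with probability at most $4e^{-9/4}<1/2$. Hence $|\sigma_A(g(L))|\geq r/2$ for some $L$.
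\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Form $R\subseteq N$ by including each element independently with probability $p$. By Theorem~\ref{colouring}(i), either $R$ contains a set from the first family of Lemma~\ref{sample}, or $N-R$ contains a set from the second. Therefore
\begin{equation}
\label{union}
1\leq3n^m\left(p^{r/2}+(1-p)^{s/2}\right)\qquad\text{for all }p\in[0,1].
\end{equation}
Taking $p=1/2$ and using $n\geq3$, we obtain $2^{r/2}\leq6n^m\leq n^{m+2}\leq n^{12\rho}$. So $r\leq24\rho\log_2n$, and squaring gives the first statement.

Now suppose that $k\geq50n^{1/3}$. As $rs=n+k\leq2n$, we have $\rho\leq n^{1/3}/5$ and $m\leq2n^{1/3}$. Also $r>k\geq50n^{1/3}$ and $s\geq\sqrt n$. With $p=n^{-1/8}$, inequality \eqref{union} implies that
\[
1\leq3n^{-n^{1/3}}+3\exp\left(2n^{1/3}\ln n-\tfrac12n^{3/8}\right).
\]
The right side tends to zero as $n\to\infty$, so $n$ is bounded by an absolute constant.
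\end{proof}

\section{Open Problems}
\label{open}

The $6$-cycle in Theorem~\ref{main} serves to produce a suitable colouring, and we do not know whether it is a real restriction.

\begin{question}
Is there a Lehman matrix with $k=r-1\geq2$ whose graph has girth at least $8$? If so, can it be a core?
\end{question}

Theorem~\ref{bound} is probably far from the truth, as we know of no core with $k>2$.

\begin{question}
Is every core with $k\geq2$ the incidence matrix of the Fano plane, or one of $M$ and $M+I$, where $M$ is the adjacency matrix of the Petersen graph?
\end{question}

A positive answer is likely to be difficult. A clutter is binary if its hyperedges meet those of its blocker in an odd number of points, so a binary mni clutter has $k$ even. Combined with \cite{AG19}, a positive answer would therefore prove Seymour's conjecture \cite{Sey77} that there are only three binary mni clutters.

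Finally, the conjecture of \cite{MPR19} on square cubic mni matrices remains open. For $k=1$, Corollary~\ref{square} shows that it would follow from a positive answer to a question that mentions neither polyhedra nor minors.

\begin{question}
If $A$ is a cubic Lehman matrix of order $n>17$ and $AB^T=J+I$, must there be a minimal family of rows of $B$ covering all the points that has at least five members?
\end{question}

\end{document}
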